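\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{times,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{problem}{Problem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\Info}{\mathcal{I}}
\newcommand{\CADD}{\mathsf{CADD}}
\newcommand{\WADD}{\mathsf{WADD}}
\newcommand{\FAR}{\mathsf{FAR}}
\newcommand{\PDC}{\mathsf{PDC}}
\newcommand{\tauc}{\tau_{\mathrm{C}}}
\newcommand{\tauw}{\tau_{\mathrm{W}}}
\newcommand{\Psic}{\Psi_{\mathrm{C}}}
\newcommand{\Psiw}{\Psi_{\mathrm{W}}}

\begin{document}
\title{A Short Proof of the Asymptotic Optimality\\ of the DE-CuSum Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DE-CuSum algorithm of Banerjee and Veeravalli detects a change in distribution while skipping most of the pre-change observations. A short proof is given that it is asymptotically optimal under the delay criteria of Lorden and Pollak, for each fixed constraint on the pre-change duty cycle. The algorithm is written as a CuSum algorithm run on a slower clock. The false alarm bound is then immediate, the delay bound is the sum of a geometric series, and the duty cycle bound follows from Harris's inequality and a one-step drift inequality. No renewal theory is used. The original theorem is recovered in full for every finite positive truncation level of the undershoot. Without truncation, its claim about Pollak's delay is shown to be false in general, and to hold exactly when the likelihood ratio has a finite negative moment before the change.
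\end{abstract}

\section{Introduction}

In quickest change detection, independent random variables $\{X_n\}$ have density $f_0$ up to an unknown time and density $f_1$ afterwards. An alarm is to be raised soon after the change, and only rarely before it. Minimax versions of this problem are formulated in \cite{lorden} and \cite{pollak}. The CuSum algorithm \cite{page} is asymptotically optimal for both, as the false alarm rate goes to zero \cite{lorden}, \cite{lai}.

In \cite{bv}, Banerjee and Veeravalli add a constraint on the fraction of the pre-change observations that may be used, conditioned on the absence of a false alarm. They introduce the DE-CuSum algorithm, which pauses whenever its statistic falls below zero. The pause is proportional to the undershoot, truncated at a level $h$. Their main result, Theorem~5.7 of \cite{bv}, states that any fixed constraint can be met in this way with no first-order loss in delay.\footnote{All statement numbers and comments concerning \cite{bv} refer to its arXiv version.} The proof splits the path into sequential probability ratio tests. It uses five lemmas, ladder variables, Wald's identities and the renewal reward theorem.

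In \cite{bv-composite}, the duty cycle is redefined without the conditioning, and is then computed in a few lines from the renewal reward theorem. For the false alarm rate and the delay, that paper refers back to \cite{bv}. The delay results in \cite{bv-composite} and \cite{bv-outlying} are stated for finite $h$ only. The conditional duty cycle is used again in \cite{hou}, where a robust form of the algorithm is analyzed under additional moment assumptions.

In this paper we prove the theorem of \cite{bv}, with the original conditional duty cycle, from one observation. The samples that the algorithm takes are i.i.d., and on those samples it is the ordinary CuSum algorithm. Only the clock is different. This has three consequences.
\begin{enumerate}
\item Pauses can only postpone the alarm, which gives the false alarm bound.
\item After the change, the mean length of the pause following the $k$th sample decays geometrically in $k$, which gives the delay bound.
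\item Larger log likelihood ratios produce both more samples and an earlier alarm. Conditioning on no alarm therefore lowers the mean number of samples, and a drift inequality bounds the unconditional mean.
\end{enumerate}
For finite $h$, the part of the proof that concerns the DE-CuSum algorithm consists of Lemmas~\ref{lem:clock} and~\ref{lem:delay} and Theorems~\ref{thm:pdc}, \ref{thm:far} and~\ref{thm:delay}. No result of \cite{bv} is used. Even the classical facts about the CuSum algorithm are proved, in the appendix.

Two corrections to \cite{bv} are needed along the way. First, the renewal argument given there does not account for the conditioning in the duty cycle (Remark~\ref{rem:conditioning}), although the conclusion drawn from it is true. Second, the claim about Pollak's delay for $h=\infty$ is not true as stated: for a change from a Laplace to a Gaussian density, that delay is infinite. We find the exact condition under which the claim holds (Theorem~\ref{thm:untruncated}). Thus every assertion of the original theorem is proved for every pair of densities for which it is true.

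The tools are not new. Our time change is a reformulation of the description in \cite{bv} of the algorithm as a sequence of tests separated by pauses. A clock that counts only the samples taken, together with half moments of the likelihood ratio, is used for a related sampling rule in \cite{cao}. The correlation inequality is from \cite{harris} and \cite{epw}. It is applied in \cite[Appendix~A]{ramdas} to the conditional false alarm probability of the ordinary CuSum algorithm. Lyapunov bounds for processes conditioned on survival are standard; see \cite{cv}. We have not found the third consequence above, or the condition for $h=\infty$, in earlier work.

The formulation is recalled in Section~\ref{sec:form}. The algorithm and the time change are described in Section~\ref{sec:algo}, and the analysis is in Section~\ref{sec:analysis}. The main notation is collected in Table~\ref{tab:glossary}.

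\begin{table}[htbp]
\centering
\caption{Glossary}
\label{tab:glossary}
\begin{tabular}{|l|l|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$\Prob_n$, $\Prob_\infty$ & Law with the change at time $n$, and with no change\\
$x^+$, $x^-$ & $\max\{x,0\}$ and $\max\{-x,0\}$\\
$L$, $Z_n$ & $f_1/f_0$ and $\log L(X_n)$\\
$\kappa$ & $D(f_1\|f_0)=\Expect_1[Z_1]$\\
$\rho$ & $\int\sqrt{f_0f_1}$\\
$N_n$ & Number of samples taken up to time $n$\\
$t_k$, $Y_k$ & Time and log likelihood ratio of the $k$th sample taken\\
$T_k$ & Length of the pause after the $k$th sample taken\\
\hline
\end{tabular}
\end{table}

\section{Data-Efficient Minimax Formulation}
\label{sec:form}

Under $\Prob_n$ the $X_i$ are independent, with density $f_0$ for $i<n$ and $f_1$ for $i\geq n$. Under $\Prob_\infty$ they all have density $f_0$. As in \cite{bv}, we assume throughout that
\begin{equation}\label{eq:kl}
0<D(f_0\|f_1)<\infty \quad\text{and}\quad 0<\kappa:=D(f_1\|f_0)<\infty .
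\end{equation}
The two distributions are then distinct and mutually absolutely continuous. Hence $Z_n=\log L(X_n)$ is almost surely finite and takes each sign with positive probability. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rho}
\rho:=\int\sqrt{f_0f_1}=\Expect_\infty[e^{Z_1/2}]=\Expect_1[e^{-Z_1/2}]\in(0,1).
\end{equation}

Put $M_n=1$ if $X_n$ is taken and $M_n=0$ if it is skipped, and let $N_n=M_1+\dots+M_n$. The information $\Info_n$ consists of $M_1,\dots,M_n$ and the samples taken so far. A policy $\Psi$ chooses each $M_{n+1}$ as a function of $\Info_n$, and raises the alarm at a stopping time $\tau$ of $\{\Info_n\}$. Its false alarm rate, pre-change duty cycle and delays are
\begin{align*}
\FAR(\Psi)&=1/\Expect_\infty[\tau],\\
\PDC(\Psi)&=\limsup_{n\to\infty}\tfrac1n\,\Expect_n[N_{n-1}\mid\tau\geq n],\\
\CADD(\Psi)&=\sup_{n\geq1}\ \Expect_n[\tau-n\mid\tau\geq n],\\
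\WADD(\Psi)&=\sup_{n\geq1}\ \operatorname{ess\,sup}\ \Expect_n[(\tau-n)^+\mid\Info_{n-1}].
\end{align*}
In $\CADD$, only those $n$ with $\Prob_n(\tau\geq n)>0$ are counted. The event $\{\tau\geq n\}$ is determined by $\Info_{n-1}$, on which $\Prob_n$ and $\Prob_\infty$ agree. Therefore $\CADD\leq\WADD$, and $\Expect_n$ can be replaced by $\Expect_\infty$ in $\PDC$.

\begin{problem}[\cite{bv}]\label{prob:main}
Given $0<\alpha,\beta<1$, minimize $\CADD(\Psi)$ (Pollak's version) or $\WADD(\Psi)$ (Lorden's version) over the policies with $\FAR(\Psi)\leq\alpha$ and $\PDC(\Psi)\leq\beta$.
\end{problem}

The benchmark is the following policy, which takes every sample.

\begin{algorithm}[CuSum: $\Psic$]
Fix $D>0$. Set $C_0=0$, $C_n=(C_{n-1}+Z_n)^+$ and $\tauc=\inf\{n\geq1:C_n>D\}$.
\end{algorithm}

\section{The DE-CuSum Algorithm}
\label{sec:algo}

\begin{algorithm}[DE-CuSum: $\Psiw(D,\mu,h)$]
Fix $D>0$, $\mu>0$ and $h\in[0,\infty]$. Set $W_0=0$. Take $X_{n+1}$ if and only if $W_n\geq0$, and put
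\[
W_{n+1}=\begin{cases}
\max\{W_n+Z_{n+1},\,-h\} & \text{if } W_n\geq0,\\
\min\{W_n+\mu,\,0\} & \text{if } W_n<0.
\end{cases}
\]
The alarm is raised at $\tauw=\inf\{n\geq1:W_n>D\}$.
\end{algorithm}

We let the recursion continue after the alarm, so that $W_n$ and $N_n$ are defined for all $n$ and do not depend on $D$. For the delay analysis we also allow a real starting value $W_0=x\leq D$; unless otherwise stated, $x=0$.

Let $t_1<t_2<\cdots$ be the times at which samples are taken, and let $Y_k=Z_{t_k}$. Set $\hat C_0=x^+$ and $T_0=\lceil x^-/\mu\rceil$, and for $k\geq1$ define
\begin{equation}\label{eq:clock}
\hat C_k=(\hat C_{k-1}+Y_k)^+,\qquad
T_k=\left\lceil\frac{\min\{(\hat C_{k-1}+Y_k)^-,\,h\}}{\mu}\right\rceil .
\end{equation}
Thus $\hat C$ is the CuSum statistic of the samples taken. Let $\sigma=\inf\{k\geq1:\hat C_k>D\}$, and put $t_\infty=\infty$.

\begin{lemma}\label{lem:clock}
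We have
\begin{equation}\label{eq:times}
t_k=k+T_0+\dots+T_{k-1}\quad\text{and}\quad\tauw=t_\sigma .
\end{equation}
Under $\Prob_\infty$, and also under $\Prob_1$, the sequence $\{Y_k\}$ has the same law as $\{Z_k\}$. In particular, if $x=0$ then $\sigma$ has the same law as $\tauc$.
\end{lemma}
\begin{IEEEproof}
After $T_0$ skips the statistic equals $\hat C_0$. If it equals $\hat C_{k-1}$ just before the $k$th sample, that sample moves it to $\max\{\hat C_{k-1}+Y_k,-h\}$. Exactly $T_k$ skips follow, after which it equals $\hat C_k$. Since $W_{t_k}^+=\hat C_k$ and no alarm is raised during a skip, \eqref{eq:times} follows.

The second claim is optional skipping \cite{doob}. For a Borel set $A$, the event $\{t_k=n,\ (Y_1,\dots,Y_{k-1})\in A\}$ is determined by $X_1,\dots,X_{n-1}$, and so is independent of $Z_n$. Summing over $n$ shows that $Y_k$ is independent of $Y_1,\dots,Y_{k-1}$ and distributed as $Z_1$.
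\end{IEEEproof}

\section{Analysis and Design of the DE-CuSum Algorithm}
\label{sec:analysis}

\subsection{Meeting the $\PDC$ constraint}

We use Harris's inequality \cite{harris}, \cite{epw}. If $Y=(Y_1,\dots,Y_n)$ has independent real coordinates, and $F$ and $G$ are bounded, measurable and nondecreasing in each coordinate, then
\begin{equation}\label{eq:harris}
\Expect[F(Y)G(Y)]\geq\Expect[F(Y)]\,\Expect[G(Y)].
\end{equation}
For $n=1$, this is the statement that $(F(Y)-F(Y'))(G(Y)-G(Y'))$ has nonnegative mean, where $Y'$ is an independent copy of $Y$. The general case follows by conditioning on one coordinate at a time.

\begin{theorem}\label{thm:pdc}
Let $h\in(0,\infty]$ and $c=\min\{h,2\}$. For all $D$, $\mu$ and $n$,
\begin{equation}\label{eq:pdc}
\Expect_\infty[N_n\mid\tauw>n]\ \leq\ \Expect_\infty[N_n]\ \leq\ \frac{n\mu+c}{\mu+c(1-\rho)} .
\end{equation}
Hence $\PDC(\Psiw)\leq\beta$ for every $D$, provided that
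\begin{equation}\label{eq:mustar}
\mu\leq\mu^*(h):=\frac{\beta}{1-\beta}\,(1-\rho)\min\{h,2\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:clock} and \eqref{eq:times}, raising one of the $Y_i$ cannot lower any $\hat C_k$, and cannot raise any $T_k$ or $t_k$. Therefore
\[
N_n=\#\{k:t_k\leq n\}\quad\text{and}\quad
\indic_{\{\tauw\leq n\}}=\indic_{\{\hat C_k>D\text{ and }t_k\leq n\text{ for some }k\}}
\]
are both nondecreasing functions of $Y_1,\dots,Y_n$. By Lemma~\ref{lem:clock} and \eqref{eq:harris}, $\Expect_\infty[N_n;\tauw>n]\leq\Expect_\infty[N_n]\,\Prob_\infty(\tauw>n)$. The last probability is positive, since $Y_1,\dots,Y_n$ may all be negative. This proves the first inequality.

For the second, define
\[
g(w)=\begin{cases}e^{w/2} & \text{if } w\geq0,\\ (1+w/c)^+ & \text{if } w<0.\end{cases}
\]
Then $g(\max\{y,-h\})\leq e^{y/2}$ for all real $y$. Indeed, $c\leq2$ gives $g(y)\leq(1+y/2)^+\leq e^{y/2}$ for $y<0$, and $c\leq h$ gives $g(-h)=0$ when $h$ is finite. So if $W_n\geq0$, then \eqref{eq:rho} gives
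\[
\Expect_\infty[g(W_{n+1})\mid\Info_n]\leq\rho\, e^{W_n/2}\leq g(W_n)-(1-\rho).
\]
If $W_n<0$, then $g(W_{n+1})\leq g(W_n)+\mu/c$. Summing over the first $n$ steps,
\[
0\leq\Expect_\infty[g(W_n)]\leq1-(1-\rho)\,\Expect_\infty[N_n]+\frac{\mu}{c}\,\bigl(n-\Expect_\infty[N_n]\bigr),
\]
which is the second inequality. Thus $\PDC(\Psiw)\leq\mu/(\mu+c(1-\rho))$, and this is at most $\beta$ under \eqref{eq:mustar}.
\end{IEEEproof}

\begin{remark}\label{rem:conditioning}
The conditioning cannot be ignored. The proof of Theorem~5.1 in \cite{bv} identifies the sampling pattern, given no alarm, with an alternating renewal process whose cycles are conditioned one at a time. But survival to a fixed time favors long cycles. For example, let $L(X_1)$ take the values $2,\frac12,\frac14$ with $\Prob_\infty$-probabilities $\frac5{13},\frac4{13},\frac4{13}$, and let $D<\log2=\mu$ and $h\geq2\mu$. Each sample either raises the alarm or is followed by one or two skips. The renewal process takes two samples by time $3$ with probability $\frac12$, whereas
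\[
\Prob_\infty(N_3=2\mid\tauw>3)=\frac{\frac4{13}\cdot\frac8{13}}{\frac4{13}\cdot\frac8{13}+\frac4{13}}=\frac8{21}.
\]
The first inequality in \eqref{eq:pdc} shows that the bias is always in the favorable direction.
\end{remark}

\subsection{Analysis of the CuSum algorithm}

The following facts are classical \cite{lorden}, \cite{lai}. They do not involve observation control.

\begin{theorem}\label{thm:cusum}
\begin{enumerate}
\item[(a)] $\Expect_\infty[\tauc]\geq e^D$.
\item[(b)] $\CADD(\Psic)=\WADD(\Psic)=\Expect_1[\tauc]-1\leq(1+o(1))\,D/\kappa$ as $D\to\infty$.
\item[(c)] As $\alpha\to0$, $\inf\{\CADD(\Psi):\FAR(\Psi)\leq\alpha\}\geq(1-o(1))\,|\log\alpha|/\kappa$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{$\FAR$ of the DE-CuSum algorithm}

\begin{theorem}\label{thm:far}
For all $D$, $\mu$ and $h$, we have $\FAR(\Psiw)\leq\FAR(\Psic)\leq e^{-D}$.
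\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:clock}, $\tauw=t_\sigma\geq\sigma$, and $\sigma$ has the law of $\tauc$. Now use Theorem~\ref{thm:cusum}(a).
\end{IEEEproof}

\subsection{$\CADD$ and $\WADD$ of the DE-CuSum algorithm}

After the change, the total length of all the pauses has finite mean, even if the algorithm is never stopped. To make this precise, let
\[
K=\frac{\rho}{(1-\rho)(1-e^{-\mu/2})}.
\]

\begin{lemma}\label{lem:delay}
For every $h\in[0,\infty]$, the algorithm started from $W_0=x\leq D$ satisfies
\[
\Expect_1[\tauw]\leq\Expect_1[\tauc]+K+\lceil x^-/\mu\rceil .
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:times}, $\tauw\leq\sigma+T_0+\sum_{k\geq1}T_k$, where $T_0=\lceil x^-/\mu\rceil$. Since $\hat C_0\geq0$, the statistic $\hat C$ dominates the CuSum statistic of $\{Y_k\}$ started from zero. Hence $\Expect_1[\sigma]\leq\Expect_1[\tauc]$. Also $\hat C_{k-1}+Y_k\geq S_k:=Y_1+\dots+Y_k$, so
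\[
T_k\leq\lceil S_k^-/\mu\rceil=\sum_{j\geq0}\indic_{\{S_k<-j\mu\}} .
\]
By Markov's inequality and \eqref{eq:rho}, $\Prob_1(S_k<-j\mu)\leq\rho^ke^{-j\mu/2}$. The sum of these bounds over $k\geq1$ and $j\geq0$ is $K$.
\end{IEEEproof}

\begin{theorem}\label{thm:delay}
For all $D$, $\mu$, $h$ and $n\geq1$, on the event $\{\tauw\geq n\}$,
\begin{equation}\label{eq:delay}
\Expect_n[\tauw-n\mid\Info_{n-1}]\leq\CADD(\Psic)+K+\lceil W_{n-1}^-/\mu\rceil .
\end{equation}
In particular, if $h<\infty$, then
\[
\CADD(\Psiw)\leq\WADD(\Psiw)\leq\CADD(\Psic)+K+\lceil h/\mu\rceil .
\]
\end{theorem}
\begin{IEEEproof}
Under $\Prob_n$, given $\Info_{n-1}$ and on $\{\tauw\geq n\}$, the variable $\tauw-n+1$ is the alarm time of the algorithm started from $W_{n-1}$ and fed with post-change data. So \eqref{eq:delay} follows from Lemma~\ref{lem:delay} and Theorem~\ref{thm:cusum}(b). The second claim holds because $W_{n-1}^-\leq h$, and because $(\tauw-n)^+=0$ on $\{\tauw<n\}$.
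\end{IEEEproof}

\subsection{$\CADD$ without truncation}

When $h=\infty$, the last term in \eqref{eq:delay} can be unbounded. It is the remainder of the pause in progress at the change point. In the proof of Theorem~5.5 of \cite{bv}, its conditional mean is bounded by the mean length of a pause. This is not valid, because a pause seen at a fixed time, given no alarm, tends to be a long one. The condition that is really needed is
\begin{equation}\label{eq:moment}
\Expect_\infty[L(X_1)^{-\epsilon}]<\infty\quad\text{for some }\epsilon>0 .
\end{equation}

\begin{theorem}\label{thm:untruncated}
Let $h=\infty$ and fix $\mu>0$.
\begin{enumerate}
\item[(a)] If \eqref{eq:moment} holds, then $\CADD(\Psiw)\leq\CADD(\Psic)+O(1)$ as $D\to\infty$.
\item[(b)] If \eqref{eq:moment} fails, then $\CADD(\Psiw)=\infty$ for every $D$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) Let $V(w)=\max\{e^{w/2},e^{-\epsilon w}\}$. If $W_n\geq0$, then
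\[
\Expect_\infty[V(W_{n+1})\mid\Info_n]\leq\rho V(W_n)+\Expect_\infty[e^{-\epsilon Z_1}].
\]
If $W_n<0$, then $V(W_{n+1})\leq e^{-\epsilon\mu}V(W_n)+1$. Put $r=\max\{\rho,e^{-\epsilon\mu}\}<1$ and $B=(1+\Expect_\infty[e^{-\epsilon Z_1}])/(1-r)$. In both cases,
\[
\Expect_\infty[V(W_{n+1})-B\mid\Info_n]\leq r\,(V(W_n)-B).
\]
Let $D\geq2\log B$, so that $V(W_{n+1})\geq B$ on $\{\tauw=n+1\}$. Then $a_n:=\Expect_\infty[V(W_n)-B;\ \tauw>n]$ satisfies
\[
a_{n+1}\leq\Expect_\infty[V(W_{n+1})-B;\ \tauw>n]\leq r\,a_n .
\]
Since $a_0=1-B\leq0$, every $a_n$ is nonpositive. As $\epsilon w^-\leq V(w)$, it follows that $\Expect_\infty[W_n^-\mid\tauw>n]\leq B/\epsilon$ for all $n$. Averaging \eqref{eq:delay} over $\{\tauw\geq n\}$ now gives
\[
\CADD(\Psiw)\leq\CADD(\Psic)+K+1+B/(\epsilon\mu).
\]

(b) Suppose that $\CADD(\Psiw)\leq q$ for some positive integer $q$. We deduce \eqref{eq:moment}. Let $J_n=\lceil W_n^-/\mu\rceil$. The first sample after time $n$ is taken at time $n+1+J_n$, so $\tauw-(n+1)\geq J_n$ on $\{\tauw>n\}$. Hence $\Expect_\infty[J_n\mid\tauw>n]\leq q$, and so
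\[
\Prob_\infty(J_n\leq2q\mid\tauw>n)\geq\tfrac12\quad\text{for all } n\geq0 .
\]
Choose $\delta>0$ with $p=\Prob_\infty(Z_1>\delta)>0$, and an integer $j>D/\delta$. Given $\Info_n$, with probability $p^j$ the $j$ consecutive log likelihood ratios starting at time $n+1+J_n$ all exceed $\delta$. In that case the alarm is raised by time $n+J_n+j$. Therefore
\[
\Prob_\infty(\tauw>n+2q+j)\leq(1-p^j/2)\,\Prob_\infty(\tauw>n)\quad\text{for all } n\geq0,
\]
and $\Expect_\infty[e^{\theta\tauw}]<\infty$ for some $\theta>0$. But $\tauw\geq Z_1^-/\mu$, because the first pause is not truncated. So \eqref{eq:moment} holds with $\epsilon=\theta/\mu$.
\end{IEEEproof}

\begin{remark}\label{rem:example}
Let $f_0(x)=\frac12e^{-|x|}$, and let $f_1$ be the standard Gaussian density. Then $\log L(x)=|x|-x^2/2+\frac12\log(2/\pi)$. Both divergences in \eqref{eq:kl} are finite and positive, but $\int f_0L^{-\epsilon}=\infty$ for every $\epsilon>0$. For this pair, $\CADD(\Psiw(D,\mu,\infty))=\infty$ for all $D$ and $\mu$, contrary to Theorems~5.5 and~5.7 of \cite{bv}. On the other hand, \eqref{eq:moment} holds for a shift in a Gaussian mean, which is the model simulated in \cite{bv}.
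\end{remark}

\subsection{Asymptotic optimality of the DE-CuSum algorithm}

We can now assemble the main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kl}. Let $0<\alpha,\beta<1$ and $D=\log\frac1\alpha$.
\begin{enumerate}
\item[(a)] For all $\mu>0$ and $h\in[0,\infty]$, $\ \FAR(\Psiw)\leq\FAR(\Psic)\leq\alpha$.
\item[(b)] For every $h\in(0,\infty]$, the choice $\mu=\mu^*(h)$ in \eqref{eq:mustar} gives $\PDC(\Psiw)\leq\beta$, whatever the threshold.
\item[(c)] Let $h<\infty$ and fix $\mu>0$, for instance $\mu=\mu^*(h)$ if $h>0$. As $\alpha\to0$,
\[
\CADD(\Psiw)\sim\WADD(\Psiw)\sim\CADD(\Psic)=\WADD(\Psic)\sim\frac{|\log\alpha|}{D(f_1\|f_0)} .
\]
\item[(d)] Let $h=\infty$ and fix $\mu>0$, for instance $\mu=\mu^*(\infty)$. If \eqref{eq:moment} holds, then as $\alpha\to0$,
\[
\CADD(\Psiw)\sim\CADD(\Psic)\sim\frac{|\log\alpha|}{D(f_1\|f_0)} .
\]
If \eqref{eq:moment} fails, then $\CADD(\Psiw)=\infty$ for every $\alpha$.
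\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Parts (a) and (b) are Theorems~\ref{thm:far} and~\ref{thm:pdc}. By part (a) and Theorem~\ref{thm:cusum}(c), every delay in (c) and (d) is at least $(1-o(1))|\log\alpha|/\kappa$. The matching upper bounds follow from Theorem~\ref{thm:cusum}(b), together with Theorem~\ref{thm:delay} for (c) and Theorem~\ref{thm:untruncated}(a) for (d). The last claim is Theorem~\ref{thm:untruncated}(b).
\end{IEEEproof}

By Theorem~\ref{thm:cusum}(c), no policy with $\FAR\leq\alpha$ does better to first order. So for $0<h<\infty$ the DE-CuSum algorithm is asymptotically optimal for both versions of Problem~\ref{prob:main}. For $h=\infty$, it is asymptotically optimal for Pollak's version if and only if \eqref{eq:moment} holds.

\begin{remark}
The boundary values left out of part (b) are degenerate. If $\beta=1$, any $\mu$ will do. If $h=0$, no sample is skipped, and this case is also excluded in Theorem~5.2 of \cite{bv}. The constraint $\beta=0$ cannot be met with finite $h$, since at least one of any $\lceil h/\mu\rceil+1$ consecutive samples is taken.
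\end{remark}

\subsection{Design of the DE-CuSum algorithm}

The choices $D=\log\frac1\alpha$ and $\mu=\mu^*(h)$ meet both constraints, and the only quantity to be computed is $\rho$. For $f_0=\mathcal N(0,1)$ and $f_1=\mathcal N(0.75,1)$ we have $\rho=e^{-0.75^2/8}$. So $\mu=0.135$ guarantees $\PDC\leq0.5$ for every $D$ and every $h\geq2$.

A larger $\mu$ can be justified with a result from \cite{bv-composite}, which was not needed above. It is shown there that $\limsup_n\Expect_\infty[N_n]/n\leq\mu/(\mu+D(f_0\|f_1))$ when $h=\infty$. By the first inequality in \eqref{eq:pdc}, the same bound holds for the conditional duty cycle, for every $D$. This expression is offered in \cite{bv} as an approximation for large $D$. It is in fact an upper bound, in agreement with all the simulated values in Table~II of \cite{bv}.

\section{Conclusions and Future Work}

We proved the asymptotic optimality of the DE-CuSum algorithm by viewing it as a CuSum algorithm on a slower clock. The same argument justified the conditional duty cycle bound and gave a closed-form choice of $\mu$. We also found the exact condition under which truncation can be dropped in Pollak's version of the problem. The conditioning was removed using only monotonicity in the samples taken. It would be of interest to know whether this step extends to the sensor network setting of \cite{bv-outlying}, where the unconditional duty cycle is used.

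\section*{Appendix}

The arguments below are the standard ones, included to keep the paper self-contained. Part (a) uses the Shiryaev--Roberts statistic \cite{roberts}, and part (c) is the change of measure argument of \cite{lai}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cusum}]
(a) Let $R_0=0$ and $R_n=(1+R_{n-1})e^{Z_n}$. By induction, $e^{C_n}\leq\max\{1,R_n\}$, so $R_{\tauc}>e^D$ on $\{\tauc<\infty\}$. Under $\Prob_\infty$, $R_n-n$ is a martingale with mean zero. Hence
\[
e^D\,\Prob_\infty(\tauc\leq n)\leq\Expect_\infty[R_{\tauc\wedge n}]=\Expect_\infty[\tauc\wedge n].
\]
If $\tauc$ is almost surely finite, let $n\to\infty$. Otherwise $\Expect_\infty[\tauc]=\infty$.

(b) The CuSum statistic is nondecreasing in its starting value, and $C_{n-1}\geq0$. So $\Expect_n[(\tauc-n)^+\mid\Info_{n-1}]\leq\Expect_1[\tauc]-1$, with equality for $n=1$. This gives the two identities.

Next, take $b>0$ so large that $\kappa_b=\Expect_1[\min\{Z_1,b\}]>0$. Let $\nu$ be the first time that the random walk with increments $\min\{Z_n,b\}$ exceeds $D$. This walk lies below $C_n$, so $\tauc\leq\nu$. Optional stopping gives $\kappa_b\,\Expect_1[\nu\wedge n]\leq D+b$ for all $n$, and hence $\Expect_1[\tauc]\leq(D+b)/\kappa_b$. Divide by $D$, let $D\to\infty$, and then let $b\to\infty$.

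(c) Let $\ell=|\log\alpha|$, fix $\eta\in(0,\frac12)$, and put $m=\lfloor(1-2\eta)\ell/\kappa\rfloor$. Take $\alpha$ so small that $m\geq1$ and $2m\alpha<1$. If $\Expect_\infty[\tau]\geq1/\alpha$, then there is an $n$ with
\[
\Prob_\infty(n\leq\tau<n+m)<2m\alpha\,\Prob_\infty(\tau\geq n).
\]
Otherwise we would have $\Prob_\infty(\tau\geq n+m)\leq(1-2m\alpha)\Prob_\infty(\tau\geq n)$ for all $n$, and so $\Expect_\infty[\tau]\leq m/(2m\alpha)<1/\alpha$.

For this $n$, let $U=Z_n+\dots+Z_{n+m-1}$. The event $\{n\leq\tau<n+m\}$ is determined by $X_1,\dots,X_{n+m-1}$, on which $d\Prob_n/d\Prob_\infty=e^U$. Split this event according to whether $U\leq(1-\eta)\ell$. Since $U$ is independent of $\{\tau\geq n\}$, we obtain
\[
\Prob_n(\tau<n+m\mid\tau\geq n)\leq2m\alpha^{\eta}+\Prob_1\bigl(Z_1+\dots+Z_m>(1-\eta)\ell\bigr).
\]
The right side does not depend on the policy. It tends to zero as $\alpha\to0$, by the law of large numbers and the bound $m\kappa\leq(1-2\eta)\ell$. Thus $\CADD(\Psi)\geq(1-o(1))\,m$, uniformly over the policies with $\FAR(\Psi)\leq\alpha$. Finally, let $\eta\to0$.
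\end{IEEEproof}

\end{document}
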